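\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title[A short proof of prescribed-node uniqueness]{A short proof of
prescribed-node uniqueness for the zero-mass double-power equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Wang recently proved that
\[
 \Delta u-\abs{u}^{q-1}u+\abs{u}^{p-1}u=0\quad\text{in }\R^n,
 \qquad n\ge3,\qquad 1<q<p<\frac{n+2}{n-2},
\]
has exactly one radial bound state with $k$ zeros and $u(0)>0$, for each
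$k\ge1$. Their proof, like Tang's proof for $q=1$, pairs points of equal
amplitude on the two sides of each node and needs a separate integral
estimate in dimension three. We give a short proof that avoids both
steps. They are replaced by one monotonicity formula, obtained by
freezing the energy in Tang's bridge functional at a zero of the shooting
variation. The argument is the same for all dimensions, exponents and
nodal intervals, and it also covers $q=1$, $n=2$ and $k=0$.
\end{abstract}

\maketitle

\section{Introduction and main result}

This paper concerns radial solutions of
\begin{equation}\label{eq:PDE}
 \Delta u+f(u)=0\quad\text{in }\R^n,
 \qquad f(u)=\abs{u}^{p-1}u-\abs{u}^{q-1}u.
\end{equation}
Such a solution is determined by its height $\alpha=u(0)$. We write
$u=u(r,\alpha)$ for the solution of
\begin{equation}\label{eq:shoot}
 u''+\frac{n-1}{r}u'+f(u)=0,
 \qquad u(0)=\alpha>0,\qquad u'(0)=0,
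\end{equation}
and call it a \emph{$k$-node bound state} if it has exactly $k$ zeros and
tends to $0$ as $r\to\infty$. The case $q>1$, in which $f'(0)=0$, is the
zero-mass case.

Bound states with any prescribed number of nodes were constructed by
Jones and K\"upper \cite{JK} and by McLeod, Troy and Weissler \cite{MTW}.
Uniqueness for $k=0$ is also classical; see Coffman \cite{Coffman},
Peletier--Serrin \cite{PS}, Kwong \cite{Kwong}, McLeod \cite{McLeod} and,
for double powers, Serrin--Tang \cite{ST}. Berestycki and Lions \cite{BL}
conjectured uniqueness for every $k$, for suitable nonlinearities.
Cort\'azar, Garc\'ia-Huidobro and Yarur \cite{CGHY} proved it under a
hypothesis that, for \eqref{eq:PDE} with $q\ge1$, holds only when $n=2$.

Tang \cite{Tang} settled the case $q=1$, $n\ge3$, by following the
variation $v=\partial_\alpha u$ from each extremum of $u$ to the next,
and he conjectured the same result for double powers. Chen and Wang
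\cite{CW} proved this conjecture for $n\ge3$ and $1<q<p<(n+2)/(n-2)$.
Tang's method has also been adapted to logarithmic \cite{LSZ}, sublinear
\cite{ZZ} and mixed-power \cite{ChengWang} nonlinearities, and to
spherically symmetric manifolds \cite{Badalucco}.

We give a new proof of the theorem of Chen and Wang
\cite[Theorem~1.1]{CW}. The statement below also includes the known cases
$q=1$, $n=2$ and $k=0$, which require no additional argument.

\begin{theorem}\label{thm:main}
Suppose that
\begin{equation}\label{eq:range}
 n\ge2,\qquad 1\le q<p,\qquad (n-2)p<n+2.
\end{equation}
For each integer $k\ge0$, equation \eqref{eq:PDE} has one and only one
radial $k$-node bound state with $u(0)>0$.
\end{theorem}

The further conclusions of \cite{CW} on the ordering of the heights and
the zeros of $v$ are recovered in Corollary~\ref{cor:structure}.

The main task, here as in \cite{Tang,CW}, is to show that $v$ vanishes
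only once between consecutive zeros of $u$. Let
$E=\frac12u'^2+F(u)$ be the energy, and let $S_a$ be the weighted
Wronskian of $ru'+au$ and $v$. Tang's bridge functional can be written as
\[
 B_a=S_a+r^{n-1}u'v\,\frac{F_a(u)}{F(u)-E(r)},
 \qquad F_a(s)=(1+a)F(s)-\frac a2sf(s).
\]
Its derivative is easy to control from a zero $\tau$ of $v$ up to the
next extremum of $u$. The difficult stretch runs from the preceding
extremum to $\tau$. In \cite{Tang,CW}, possible losses on this stretch
are offset by pairing points of equal amplitude before and after the
node. A further weighted estimate is needed when $n=3$ and $p+q<3$; see
\cite[Section~5]{Tang} and \cite[Section~4]{CW}. Badalucco
\cite{Badalucco} reorganized this step. He needs only a bridge identity
when $\abs{u(\tau)}$ exceeds the next extreme value of $\abs u$, but
retains the pairing otherwise.

Our observation is that on the difficult stretch one should replace
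$E(r)$ by the constant $E(\tau)$, and choose $a$ so that $F_a$ and
$F-E(\tau)$ have the same positive zero. The resulting functional
\[
 J=S_a+r^{n-1}u'v\,\frac{F_a(u)}{F(u)-E(\tau)}
\]
is regular at the extremum, agrees with $B_a$ at $\tau$, and has a
derivative that is a sum of nonnegative terms; see \eqref{eq:Jprime}.
Nothing is left to offset. The first nodal interval, the intermediate
ones and the tail are then handled by a single argument.

The functional $J$ and this choice of $a$ are the new ingredients. The
other tools are taken from earlier work. The comparison functions $ru'+au$
are familiar from \cite{Kwong,McLeod}. The quantities $F_a$, $B_a$ and
$\rho$ below, and the identities for them, come from \cite{Tang}, and were
used for double powers in \cite{CW}; in the notation of those papers,
$S_a=Q-aM$. The idea of concluding at the level $\abs u=1$ by means of
\eqref{eq:level} is from \cite{CW}. Lemma~\ref{lem:separation} is a
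version of the separation argument of \cite{CGHY,CW}, a technique that
goes back to \cite{PS}. We prove everything that we use, except for
standard ODE theory and the existence theorem of \cite{MTW}.

Section~\ref{sec:prelim} collects the elementary facts and identities.
Section~\ref{sec:variation} follows $v$ across a nodal interval, and
Section~\ref{sec:global} deduces uniqueness.

\section{Preliminaries and comparison identities}\label{sec:prelim}

We assume \eqref{eq:range} from now on. Put
\[
 F(s):=\frac{\abs s^{p+1}}{p+1}-\frac{\abs s^{q+1}}{q+1},
 \qquad
 \beta:=\Bigl(\frac{p+1}{q+1}\Bigr)^{1/(p-q)}>1.
\]
Then $F<0$ for $0<\abs s<\beta$ and $F>0$ for $\abs s>\beta$. Moreover,
$f<0$ on $(0,1)$, $f(1)=0$, and $f',f''>0$ on $[1,\infty)$. The energy
satisfies
\begin{equation}\label{eq:E}
 E:=\frac12u'^2+F(u),\qquad E'=-\frac{n-1}{r}u'^2.
\end{equation}
Hence solutions of \eqref{eq:shoot} are bounded and exist for all
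$r\ge0$. Since $f\in C^1(\R)$, the pair $(u,u')$ is a $C^1$ function of
$\alpha$, and $v:=\partial_\alpha u$ solves
\begin{equation}\label{eq:var}
 Lv:=v''+\frac{n-1}{r}v'+f'(u)v=0,\qquad v(0)=1,\qquad v'(0)=0.
\end{equation}
By ODE uniqueness, all zeros of $u$ and of $v$ are simple, and $E$ is
strictly decreasing unless $u$ is constant.

\subsection{Nodal intervals and the Pohozaev function}

A \emph{nodal interval} is a connected component $I$ of
$\{r\ge0:u(r)\ne0\}$. We denote its endpoints by $z_-<z_+\le\infty$, so
that $z_-=0$ for the first one. We call $I$ \emph{admissible} if
$u(r)\to0$ as $r\uparrow z_+$. Thus every bounded nodal interval is
admissible, and so is the last nodal interval of a bound state.

Replacing $(u,v)$ by $(-u,-v)$ preserves the two differential equations.
It also preserves $E$ and the quantities $P$, $\mu$, $\xi$, $S_a$, $B_a$
defined below. We may therefore assume that $u>0$ on the nodal interval
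under consideration.

\begin{lemma}\label{lem:geometry}
Let $I$ be an admissible nodal interval on which $u>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E>0$ on $[0,z_+)$.
\item $u$ has a single critical point $c$ in $I$, with $c=0$ if $z_-=0$.
It satisfies $u(c)>\beta$ and $u''(c)<0$.
\item $P:=2r^nE+(n-2)r^{n-1}uu'\ge0$ on $[c,z_+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The energy is strictly decreasing, and $E\ge F(u)\to0$ as
$r\uparrow z_+$. This gives (i). At a critical point in $I$ we have
$F(u)=E>0$, so $u>\beta$, and the equation gives $u''<0$. Every critical
point in $I$ is thus a strict local maximum. Since $u$ attains its
maximum on $I$, (ii) follows.

For (iii), differentiation gives Pohozaev's identity
\[
 P'=r^{n-1}\bigl(2nF(u)-(n-2)uf(u)\bigr)
   =r^{n-1}u^{q+1}\bigl(\lambda_pu^{p-q}-\lambda_q\bigr),
 \qquad \lambda_t:=\frac{2n}{t+1}-(n-2).
\]
Here $\lambda_p>0$ by \eqref{eq:range}, and $u$ decreases on $[c,z_+)$.
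So $P'$ can change sign there only from positive to negative, and it
suffices to examine the two ends. At the left end, $P(c)=2c^nE(c)\ge0$.
Near the right end $r^{n-1}u'$ is bounded, because it is negative and its
derivative $-r^{n-1}f(u)$ is positive once $u<1$. Therefore
$P\ge(n-2)u\,r^{n-1}u'\to0$ as $r\uparrow z_+$.
\end{proof}

\subsection{The functions \texorpdfstring{$F_a$}{Fa}}

For $0\le a<2/(p-1)$, set
\[
 F_a(s):=(1+a)F(s)-\frac a2sf(s)
 =\gamma_p\frac{\abs s^{p+1}}{p+1}-\gamma_q\frac{\abs s^{q+1}}{q+1},
 \qquad \gamma_t:=1-\frac{a(t-1)}2.
\]
Since $0<\gamma_p\le\gamma_q$, this function has a single positive zero
$A_a=\beta(\gamma_q/\gamma_p)^{1/(p-q)}$, and
\begin{equation}\label{eq:Fa-sign}
 F_a(s)\le0\qquad\text{for }\abs s\le A_a.
\end{equation}
As $a$ runs through $[0,2/(p-1))$, the number $A_a$ increases
continuously from $\beta$ to $\infty$. Hence, wherever $E(r)>0$, there is
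a unique $\mu(r)\in(0,2/(p-1))$ with
\begin{equation}\label{eq:mu}
 F\bigl(A_{\mu(r)}\bigr)=E(r).
\end{equation}
The function $\mu$ is decreasing. Since $F(u)\le E$, we have
$\abs{u(r)}\le A_{\mu(r)}$, with equality at critical points of $u$.

\begin{lemma}\label{lem:phi}
For $0\le a<2/(p-1)$, the function
\[
 \phi_a(s):=\frac{F_a(s)}{F(s)-F(A_a)},\qquad s>1,
\]
extends smoothly through $s=A_a$, and it is positive and nondecreasing.
\end{lemma}

\begin{proof}
The numerator and the denominator both have a simple zero at $A_a$, and
both have the sign of $s-A_a$. This gives smoothness and positivity. On
$(1,\infty)$ we may use $F$ as the independent variable. Then
\[
 \frac{\dd F_a}{\dd F}=\frac{F_a'(s)}{f(s)}
 =\gamma_p-\frac{\gamma_q-\gamma_p}{s^{p-q}-1}
\]
is nondecreasing, so $F_a$ is a convex function of $F$. The quotient
$\phi_a(s)$ is the slope of a chord of this convex function with one end
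fixed at $s=A_a$. It is therefore nondecreasing.
\end{proof}

\subsection{Wronskian and bridge identities}

Let $w_a:=ru'+au$. Since $L(ru')=-2f(u)$ and $Lu=uf'(u)-f(u)$, we have
$Lw_a=-2F_a'(u)$. Consequently
\begin{equation}\label{eq:S}
 S_a:=r^{n-1}(w_av'-w_a'v)
 \qquad\text{satisfies}\qquad
 S_a'=2r^{n-1}F_a'(u)v.
\end{equation}
By \eqref{eq:shoot}, $w_a'=(a+2-n)u'-rf(u)$. At a critical point $c$ of
$u$ this gives
\begin{equation}\label{eq:Sc}
 S_a(c)=c^{n-1}\bigl(cf(u(c))v(c)+au(c)v'(c)\bigr).
\end{equation}
Where $u'\ne0$, put
\[
 \xi:=\frac v{u'},\qquad B_a:=S_a-2F_a(u)r^{n-1}\xi.
\]

\begin{lemma}\label{lem:identities}
Wherever $u'\ne0$,
\begin{align}
 B_a'&=-2F_a(u)\,(r^{n-1}\xi)',\label{eq:Bprime}\\
 r^{1-n}B_a&=\bigl(ru'^2+auu'\bigr)\xi'
   -\Bigl(2(1+a)E+(n-1)a\frac{uu'}{r}\Bigr)\xi,\label{eq:Bxi}\\
 B_a&=\Bigl(1+\frac{au}{ru'}\Bigr)B_0
   -a\xi\Bigl(\frac Pr-2r^{n-2}\frac{uF(u)}{u'}\Bigr).\label{eq:BaB0}
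\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:S}, $S_a'=2\bigl(F_a(u)\bigr)'r^{n-1}\xi$, which gives
\eqref{eq:Bprime}. Substituting $v=u'\xi$ in $S_a$, we get
\[
 r^{1-n}S_a=u'w_a\xi'+\bigl(auu''-(1+a)u'^2\bigr)\xi.
\]
Now \eqref{eq:Bxi} follows from $u''=-(n-1)u'/r-f(u)$ and
$2F_a(u)=2(1+a)F(u)-auf(u)$. For $a=0$ it reads
\begin{equation}\label{eq:B0}
 r^{1-n}B_0=ru'^2\xi'-2E\xi.
\end{equation}
Eliminating $\xi'$ between \eqref{eq:Bxi} and \eqref{eq:B0}, we find
\[
 B_a-\Bigl(1+\frac{au}{ru'}\Bigr)B_0
 =-ar^{n-1}\xi\Bigl(2E+(n-1)\frac{uu'}r-\frac{2Eu}{ru'}\Bigr).
\]
Writing $2E=u'^2+2F(u)$ in the last fraction gives \eqref{eq:BaB0}.
\end{proof}

\section{The variation across a nodal interval}\label{sec:variation}

In this section $(\tau,z_+]$ is to be read as $(\tau,\infty)$ when
$z_+=\infty$.

\begin{proposition}\label{prop:variation}
Let $I$ be an admissible nodal interval of a solution of
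\eqref{eq:shoot}, with critical point $c$. Then $v$ has exactly one zero
$\tau$ in $I$. It satisfies $\tau>c$ and $\abs{u(\tau)}>1$, and
\begin{equation}\label{eq:cone}
 \xi>0,\qquad B_0>0,\qquad B_{\mu(\tau)}>0
 \qquad\text{on }(\tau,z_+].
\end{equation}
\end{proposition}

\begin{proof}
The nodal intervals before $I$ are admissible and finite in number, so we
may argue by induction on the position of $I$. We assume $u>0$ on $I$.

If $I$ is not the first interval, let $\tau_-$ be the zero of $v$ in the
preceding one. The induction hypothesis gives $\xi(z_-)>0$ and
$B_{\mu(\tau_-)}(z_-)>0$. At a zero of $u$, identity \eqref{eq:Bxi}
becomes $B_a=r^{n-1}u'^2\bigl(r\xi'-(1+a)\xi\bigr)$, which is decreasing
in $a$ when $\xi>0$. Since $\mu(c)<\mu(\tau_-)$, we have
\begin{equation}\label{eq:entry}
 \xi(z_-)>0,\qquad B_{\mu(c)}(z_-)>0.
\end{equation}

\medskip\noindent
\textbf{Step 1: from $z_-$ to $c$.}
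We claim that
\begin{equation}\label{eq:step1}
 v>0\quad\text{on }[z_-,c],\qquad S_{\mu(c)}(c)\ge0.
\end{equation}
On the first interval this is clear, since $c=0$, $v(0)=1$ and
$S_a(0)=0$ for all $a$. Otherwise take $a=\mu(c)$, so that $A_a=u(c)$.
On $[z_-,c)$ we have $u\ge0$, $u'>0$, $E>0$ and $F_a(u)\le0$. As long as
$\xi$ and $B_a$ are positive, \eqref{eq:Bxi} forces $\xi'>0$, and then
\eqref{eq:Bprime} gives $B_a'\ge0$. Starting from \eqref{eq:entry}, both
functions are therefore positive and nondecreasing on all of $[z_-,c)$.
In particular, $v=u'\xi>0$ there.

As $r\uparrow c$, we have $F_a(u)=O((c-r)^2)$, while
$\xi=O((c-r)^{-1})$ because $u''(c)\ne0$. Hence
$S_a(c)=\lim_{r\uparrow c}B_a(r)>0$. If $v(c)$ were zero, then
$v'(c)\le0$, and \eqref{eq:Sc} would give $S_a(c)\le0$. This proves
\eqref{eq:step1}.

\medskip\noindent
\textbf{Step 2: $v$ vanishes before $u$ falls to $1$.}
Let $[r_-,r_+]$ be the part of $I$ on which $u\ge1$. On this interval,
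\[
 \rho:=r^{n-1}\bigl(f'(u)u'v-f(u)v'\bigr)
 \qquad\text{satisfies}\qquad
 \rho'=r^{n-1}f''(u)u'^2v.
\]
Either $r_-=0$, or $u(r_-)=1$ and $u'v>0$ at $r_-$. In both cases
$\rho(r_-)\ge0$, and $\rho$ increases strictly as long as $v>0$. If $v$
were positive on $[r_-,r_+)$, we would obtain
\[
 0<\rho(r_+)=r_+^{n-1}f'(1)u'(r_+)v(r_+)\le0.
\]
Thus $v$ has a first zero $\tau$ in $I$, and $c<\tau<r_+$ by
\eqref{eq:step1}. On $[c,\tau]$, the inequality $\rho\ge0$ gives
$f(u)v'\le f'(u)u'v\le0$. We have shown that
\begin{equation}\label{eq:step2}
 u>1,\qquad u'\le0,\qquad v>0,\qquad v'\le0\qquad\text{on }[c,\tau).
\end{equation}

\medskip\noindent
\textbf{Step 3: from $c$ to $\tau$, with frozen energy.}
For the rest of the proof let $a=\mu(\tau)$, so that $F(A_a)=E(\tau)$.
Since $a<\mu(c)$ and $v'(c)\le0$, formula \eqref{eq:Sc} and
\eqref{eq:step1} give $S_a(c)\ge S_{\mu(c)}(c)\ge0$. On $[c,\tau]$ define
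\[
 J:=S_a+r^{n-1}\phi_a(u)u'v.
\]
Differentiating the relation $F_a=\phi_a\cdot(F-E(\tau))$ and using
\eqref{eq:S}, we obtain
\[
 S_a'=r^{n-1}\Bigl[2\phi_a(u)f(u)v
      +2\phi_a'(u)\bigl(F(u)-E(\tau)\bigr)v\Bigr].
\]
Since $(r^{n-1}u')'=-r^{n-1}f(u)$, we also have
\[
 \bigl(r^{n-1}\phi_a(u)u'v\bigr)'
 =r^{n-1}\Bigl[\phi_a(u)u'v'-\phi_a(u)f(u)v+\phi_a'(u)u'^2v\Bigr].
\]
The sum of these two identities is
\begin{equation}\label{eq:Jprime}
 J'=r^{n-1}\Bigl[\phi_a(u)\bigl(u'v'+f(u)v\bigr)
      +2\phi_a'(u)\bigl(E-E(\tau)\bigr)v\Bigr].
\end{equation}
By Lemma~\ref{lem:phi}, \eqref{eq:step2} and the monotonicity of $E$, the
first term is positive on $(c,\tau)$ and the second is nonnegative. As
$u'v$ vanishes at both $c$ and $\tau$, we conclude that
\begin{equation}\label{eq:step3}
 B_a(\tau)=S_a(\tau)=J(\tau)>J(c)=S_a(c)\ge0.
\end{equation}

\medskip\noindent
\textbf{Step 4: from $\tau$ to $z_+$.}
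At $\tau$ we have $\xi=0$ and $\xi'=v'/u'>0$, so $B_0(\tau)>0$ by
\eqref{eq:B0}. Let $t\in(\tau,z_+]\cup\{z_+\}$ be maximal such that
$\xi>0$ and $B_0>0$ on $(\tau,t)$. On this interval \eqref{eq:B0} gives
$\xi'>0$, and hence $(r^{n-1}\xi)'>0$. Also $0<u<u(\tau)\le A_a$ there.
By \eqref{eq:Fa-sign}, \eqref{eq:Bprime} and \eqref{eq:step3}, the
function $B_a$ is positive and nondecreasing on $[\tau,t)$. If
$t=\infty$, this proves \eqref{eq:cone}.

If $t<\infty$, then $\xi(t)>0$ and $B_a(t)>0$. Suppose that $B_0(t)=0$.
\begin{itemize}[leftmargin=2em]
\item If $u(t)<\beta$, then $B_0'=-2F(u)(r^{n-1}\xi)'\ge0$ just to the
left of $t$. This is impossible, since $B_0>0$ there.
\item If $u(t)\ge\beta$, then $uF(u)/u'\le0$ at $t$, and $P(t)\ge0$ by
Lemma~\ref{lem:geometry}. Now \eqref{eq:BaB0} gives $B_a(t)\le0$, which
is again impossible.
\end{itemize}
Hence $B_0(t)>0$, and $t=z_+$ by maximality. This proves
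\eqref{eq:cone}. In particular, $v=u'\xi$ has no zero in $(\tau,z_+]$.
\end{proof}

\section{Separation and global uniqueness}\label{sec:global}

Suppose that $u(\cdot,\alpha)$ crosses a fixed level at a radius $R$ with
$u'(R)\ne0$. By the implicit function theorem, $R=R(\alpha)$ is locally a
$C^1$ function of $\alpha$, and
\begin{equation}\label{eq:level}
 \frac{\dd R}{\dd\alpha}=-\xi(R),\qquad
 \frac{\dd}{\dd\alpha}\bigl(R^2E(R,\alpha)\bigr)=R^{2-n}B_0(R).
\end{equation}
To see the second formula, note that the derivative of
$u'(R(\alpha),\alpha)$ is $v'-u''\xi=u'\xi'$, while $F(u)$ is constant.
So the derivative of $R^2E$ is $R^2u'^2\xi'-2RE\xi$, and \eqref{eq:B0}
applies.

\begin{lemma}\label{lem:zeros}
If $u(\cdot,\hat\alpha)$ has at least $j$ zeros, then so does
$u(\cdot,\alpha)$ for every $\alpha>\hat\alpha$.
\end{lemma}

\begin{proof}
Since zeros are simple, the set of $\alpha$ for which $u(\cdot,\alpha)$
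has at least $j$ zeros is open, and the first $j$ zeros
$z_1<\dots<z_j$ are $C^1$ functions on it. They are decreasing in
$\alpha$, by \eqref{eq:level} and Proposition~\ref{prop:variation}.
Suppose that $\bar\alpha>\hat\alpha$ is the first value outside this set.
As $\alpha\uparrow\bar\alpha$, each $z_i(\alpha)$ decreases to a zero of
$u(\cdot,\bar\alpha)$. If two of these limits coincided, Rolle's theorem
would make that zero a double zero. So $u(\cdot,\bar\alpha)$ has at least
$j$ zeros, a contradiction.
\end{proof}

\begin{lemma}\label{lem:separation}
Let $u_1,u_2$ solve the differential equation in \eqref{eq:shoot}, with
energies $E_1,E_2$. Suppose that $u_i(R_i)=1$ and $u_i'(R_i)<0$ for
$i=1,2$, and that
\[
 0<R_2<R_1,\qquad R_2^2E_2(R_2)>R_1^2E_1(R_1).
\]
If $u_1'<0$ and $E_1>0$ on $[R_1,\infty)$ and $u_1(r)\to0$ as
$r\to\infty$, then $u_2$ has a zero in $(R_2,\infty)$.
\end{lemma}

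\begin{proof}
Let $r_1(s)$, $0<s\le1$, be the inverse of $u_1$ on $[R_1,\infty)$. The
hypotheses imply $E_2(R_2)>E_1(R_1)$. Let $[R_2,T)$ be the maximal
interval on which
\begin{equation}\label{eq:T}
 u_2>0,\qquad u_2'<0,\qquad E_2(r)>E_1\bigl(r_1(u_2(r))\bigr),
\end{equation}
and let $r_2(s)$ be the inverse of $u_2$ on it. For $s$ in the domain of
$r_2$, regard $E_i$ and $W_i:=r_i\sqrt{2E_i}$ as functions of the level
$s$. From \eqref{eq:E},
\[
 \frac{\dd r_i}{\dd s}=-\frac1{\sqrt{2(E_i-F(s))}},\qquad
 \frac{\dd W_i}{\dd s}=(n-1)\sigma_i-\frac1{\sigma_i},\qquad
 \sigma_i:=\sqrt{1-\frac{F(s)}{E_i}}.
\]
Since $E_2>E_1>0>F(s)$, we have $\sigma_2<\sigma_1$, and both $r_1-r_2$
and $W_2-W_1$ increase as $s$ decreases from $1$. Hence $r_2<r_1$ and
$W_2-W_1\ge\delta$, where $\delta:=W_2(1)-W_1(1)>0$. It follows that
\[
 \sqrt{2E_2}-\sqrt{2E_1}=\frac{W_2}{r_2}-\frac{W_1}{r_1}
 \ge\frac\delta{r_2},
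 \qquad
 -u_2'(r_2)\ge\sqrt{2E_2}\ge\frac\delta{r_2}.
\]
Because $1/r$ is not integrable at infinity, the second estimate gives
$T<\infty$, and it also gives $u_2'(T)<0$. If $u_2(T)>0$, the first
estimate shows that the last inequality in \eqref{eq:T} holds at $T$ as
well, contrary to maximality. Thus $u_2(T)=0$.
\end{proof}

\begin{proposition}\label{prop:jump}
If $u(\cdot,\alpha_*)$ is a $k$-node bound state, then $u(\cdot,\alpha)$
has at least $k+1$ zeros for every $\alpha>\alpha_*$.
\end{proposition}

\begin{proof}
Put $u_1:=(-1)^ku(\cdot,\alpha_*)$. On its last nodal interval, let $R_1$
be the point beyond the critical point at which $u_1=1$. By
Proposition~\ref{prop:variation}, $R_1>\tau$, and so $\xi(R_1)>0$ and
$B_0(R_1)>0$.

Take $\alpha>\alpha_*$ close to $\alpha_*$, and put
$u_2:=(-1)^ku(\cdot,\alpha)$. By \eqref{eq:level}, $u_2$ crosses the
level $1$ with negative slope at a nearby radius $R_2<R_1$, where
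$R_2^2E_2(R_2)>R_1^2E_1(R_1)$. The $k$ simple zeros of $u_1$ persist as
zeros of $u_2$ in $(0,R_2)$. By Lemma~\ref{lem:geometry}, $u_1$ satisfies
the hypotheses of Lemma~\ref{lem:separation}, so $u_2$ has a further zero
beyond $R_2$. Lemma~\ref{lem:zeros} extends the conclusion to all
$\alpha>\alpha_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:jump} shows that two different heights cannot both
give $k$-node bound states.

For existence we use, as in \cite{CW}, the theorem of McLeod, Troy and
Weissler \cite[Theorem~1]{MTW}. For an odd, locally Lipschitz $f$ with
primitive $F$, $F(0)=0$, it gives a $k$-node bound state of
\eqref{eq:shoot} for every $k\ge0$ under the following conditions:
$f(s)<0$ for small $s>0$; for some $\beta>0$, $F<0$ on $(0,\beta)$ and
$f>0$ on $[\beta,\infty)$; and $f(s)/s^p$ has a finite positive limit as
$s\to\infty$, where $p>1$ and $(n-2)p<n+2$. All of these hold under
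\eqref{eq:range}.
\end{proof}

\begin{corollary}\label{cor:structure}
Let $u_k$ be the $k$-node bound state and $\alpha_k=u_k(0)$. Then
$\beta<\alpha_0<\alpha_1<\cdots$, and $\abs{u_k(r)}<\alpha_k$ for $r>0$.
The variation $v$ along $u_k$ has exactly $k+1$ zeros, all simple, one in
each nodal interval.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:geometry} gives $\alpha_k>\beta$. If
$\alpha_{k+1}\le\alpha_k$, then $u_k$ would have at least $k+1$ zeros, by
Lemma~\ref{lem:zeros}. The bound on $\abs{u_k}$ follows from
$F(u_k(r))\le E(r)<F(\alpha_k)$. The last assertion is contained in
Proposition~\ref{prop:variation}.
\end{proof}

\end{document}
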